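\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\tV{{\widetilde{V}}}
\def\tW{{\widetilde{W}}}
\def\BC{{\mathbf{C}}}
\def\Tor{\operatorname{Tor}\nolimits}

\title{Reflection quotients and invariant relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}
{\flushleft \bf Abstract.} {\small Bessis, Bonnaf\'e and Rouquier determined
when the quotient of a reflection group by a normal subgroup $G$ acts as a
reflection group on the minimal generators of the invariants of $G$. We give
an elementary proof of their criterion, one reflection at a time. It also
shows that their complete intersection condition follows from their other
condition.}
\end{quotation}

\section{Introduction}

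A linear map that normalizes a finite linear group $G$ acts on the minimal
generators of the invariants of $G$, and on the minimal relations between
them. This note compares these two actions.

Take $G=\{\pm1\}$ acting on $\BC^2$. Its invariants are generated by $u=X^2$,
$v=XY$ and $w=Y^2$, with the single relation $uw-v^2$. The reflection
$(X,Y)\mapsto(X,\zeta Y)$ multiplies the generators by $1,\zeta,\zeta^2$ and
the relation by $\zeta^2$. So it remains a reflection on the generators exactly
when it fixes the relation. Is there a direct reason for this, valid for every
$G$?

\smallskip

Let $\tW$ be a reflection group on $\tV$ and $G$ a normal subgroup. Embed
$\tV/G$ equivariantly in its tangent space $V$ at the origin, and let $I$ be
its ideal in $A=k[V]$. Bessis, Bonnaf\'e and Rouquier
\cite[Th\'eor\`eme 3.2]{BBR} proved that $W=\tW/G$ is a reflection group on $V$
if and only if $\tV/G$ is a complete intersection and $W$ acts trivially on
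$I/A_+I$.

Their proof rests on the full Shephard--Todd--Chevalley theorem. In one
direction, they use the complete intersection hypothesis to count generators
of $A^W$, and then apply the theorem that a group with polynomial invariants is
generated by reflections. In the other, they compare the ranks of two free
modules, using that $A$ is free over $A^W$ and that $k[\tV]$ is the regular
representation over $k[\tV]^\tW$. Bonnaf\'e and Rouquier
\cite[Proposition C.3.7]{BR} extend the method to more general graded domains,
which we do not consider, and they keep both conditions. Arreche and Williams
\cite[Theorem 1.2]{AW} follow it in the case where $G$ is a reflection group.

\smallskip

We prove directly that $W$ is a reflection group on $V$ if and only if it acts
trivially on $I/A_+I$. One implication comes from dividing by a linear form,
and the other from writing a fraction in lowest terms and differentiating.
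Neither uses any part of the Shephard--Todd--Chevalley theorem. The complete
intersection property is then a consequence, and for it we need only that a
reflection group has polynomial invariants. Thus the converse theorem, the
freeness theorem and the regular representation all drop out of the proof. So
does one hypothesis, a redundancy that we have not seen stated before.

The division is Chevalley's device \cite{Ch}. It is a known way of showing
that a module is generated by invariants: compare \cite[Lemma 2.2.5]{GG}, and
the descent criteria of \cite{Lo} and \cite{Ga}, which also treat one
reflection at a time. The two standard facts on graded algebras in Section 2
play the same role here as in \cite{BBR}, and we include their proofs. The
main new step is Lemma \ref{lowest}.

\section{Preliminaries}

Throughout, $k$ is a field of characteristic zero and vector spaces $E$ on
which groups act linearly are finite-dimensional. A \emph{reflection} of $E$ is
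an automorphism of finite order whose fixed space is a hyperplane. A
\emph{reflection group} is a finite group generated by reflections.

\subsection{}
A graded algebra means a finitely generated commutative algebra
$C=\bigoplus_{i\ge0}C_i$ with $C_0=k$, and we put $C_+=\bigoplus_{i>0}C_i$. A
grading of $E$ assigns positive degrees to the variables of $k[E]$. Group
actions preserve gradings. Induction on the degree gives Nakayama's lemma:
homogeneous elements of $C_+$ that span $C_+/C_+^2$ generate the algebra $C$,
and homogeneous elements of a homogeneous ideal $J$ that span $J/C_+J$ generate
$J$.

\begin{lemma}\label{average}
Let a finite group $\Gamma$ act on a graded algebra $C$ and stabilize a
homogeneous ideal $J$. If $\Gamma$ acts trivially on $J/C_+J$, then
$J=CJ^\Gamma$.
\end{lemma}

\begin{proof}
Averaging homogeneous generators of $J$ over $\Gamma$ does not change their
classes in $J/C_+J$, so the averages still generate $J$.
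\end{proof}

\begin{lemma}\label{kernel}
Let $\varphi:C\to D$ be a graded surjection between polynomial algebras in $m$
and $n$ homogeneous variables. Then $\ker\varphi$ is generated by $m-n$
homogeneous elements.
\end{lemma}

\begin{proof}
Number the variables $t_1,\dots,t_m$ of $C$ so that the first $n$ map to a
basis of $D_+/D_+^2$. Then $C'=k[t_1,\dots,t_n]$ maps onto $D$, and it does so
isomorphically because $D$ has transcendence degree $n$. For $j>n$, let
$t'_j\in C'$ have the same image as $t_j$. The homogeneous elements $t_j-t'_j$
generate an ideal $J\subseteq\ker\varphi$ with $C=C'+J$. Hence
$J=\ker\varphi$.
\end{proof}

\subsection{}
We quote one result on reflection groups, from \cite{Ch} and
\cite[Theorem 7.2.1]{Ben}.

\begin{thm}[Chevalley]\label{chevalley}
If $\Gamma$ is a reflection group on $E$, then $k[E]^\Gamma$ is a polynomial
algebra in $\dim E$ homogeneous variables.
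\end{thm}

This is usually stated for the standard grading. It follows for any grading by
Nakayama's lemma, since the ideal $k[E]^\Gamma_+$ of invariants vanishing at
$0$ does not depend on the grading.

\section{Quotients of reflection groups}

Fix a reflection group $\tW$ on a graded space $\tV$ and a normal subgroup $G$.
Put $W=\tW/G$, $B=k[\tV]$ and $V^*=B^G_+/(B^G_+)^2$, so that $V$ is the tangent
space of $\tV/G$ at $0$. Choose any graded $W$-equivariant section
$V^*\to B^G_+$. It extends to an equivariant surjection
$$\pi:A=k[V]\longrightarrow B^G,\qquad \pi(f)=f\circ p,$$
where $p:\tV\to V$ is an equivariant polynomial map. By Galois theory $W$ acts
faithfully on $B^G$, hence on $V$.

The ideal $I=\ker\pi$ is homogeneous and $W$-stable. It is prime because $B$ is
a domain, and it contains no nonzero linear form because $\pi$ is injective on
$V^*$. Its height is $r=\dim V-\dim\tV$. One says that $G$ is a \emph{complete
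intersection} if $I$ is generated by $r$ elements, the least possible number.

We first examine a single reflection, and then deduce the criterion
(Theorem \ref{main}).

\subsection{The action of one reflection}

\begin{lemma}\label{divide}
If $s\in W$ is a reflection of $V$, then $s$ acts trivially on $I/A_+I$.
\end{lemma}

\begin{proof}
Let $\alpha\in V^*$ define the hyperplane of $s$, and let $f\in I$. The element
$sf-f$ of $I$ vanishes on this hyperplane, so it equals $\alpha h$ for some
$h\in A$. Since $I$ is prime and $\alpha\notin I$, we have $h\in I$. Thus
$sf-f\in A_+I$.
\end{proof}

\begin{lemma}\label{lowest}
If $s\in\tW$ is a reflection of $\tV$ that acts trivially on $I/A_+I$, then $s$
acts on $V$ as a reflection or as the identity.
\end{lemma}

\begin{proof}
Let $H\subset\tV$ be the hyperplane of $s$. Suppose that $(s-1)V^*$ contains
two linearly independent forms $y_1,y_2$. Write
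$$\pi(y_1)/\pi(y_2)=b_1/b_2\qquad\text{with $b_1,b_2\in B$ coprime.}$$
Coprime polynomials cannot both vanish on a hyperplane. So, exchanging the
indices if necessary, we have $b_2(x)\ne0$ for some $x\in H$. Since $G$ fixes
the fraction, it multiplies $b_1$ and $b_2$ by the same character. After
multiplying both by $b_2^{|G|-1}$, we may therefore assume that they are
$G$-invariant, say $b_i=\pi(a_i)$. Then
$$f=a_2y_1-a_1y_2\in I.$$
The point $z=p(x)$ is fixed by $s$, so $y_1(z)=y_2(z)=0$. The differential of
$f$ at $z$ is thus
$$d_zf=b_2(x)\,y_1-b_1(x)\,y_2,$$
a nonzero element of $(s-1)V^*$.

On the other hand, Lemma \ref{average} gives $f=\sum c_jf_j$ with $c_j\in A$
and with $f_j\in I$ fixed by $s$. As $f_j(z)=0$, we get
$d_zf=\sum c_j(z)\,d_zf_j$. This form is fixed by $s$, because $z$ and the
$f_j$ are. But $s$ has finite order, so it fixes no nonzero element of
$(s-1)V^*$. This contradiction shows that $s-1$ has rank at most $1$ on $V$.
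\end{proof}

\subsection{Good normal subgroups}
In \cite{BBR}, the subgroup $G$ is called \emph{good} when it satisfies (iii)
below, and Th\'eor\`eme 3.2 there is the equivalence of (i) and (iii).

\begin{thm}\label{main}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $W$ is a reflection group on $V$;
\item[(ii)] $W$ acts trivially on $I/A_+I$;
\item[(iii)] $G$ is a complete intersection and $W$ acts trivially on $I/A_+I$.
\end{itemize}
When they hold, $I$ is generated by $r$ homogeneous $W$-invariants.
\end{thm}

\begin{proof}
Lemma \ref{divide} shows that (i) implies (ii). Since $\tW$ is generated by
reflections, Lemma \ref{lowest} shows that (ii) implies (i). Clearly (iii)
implies (ii).

Assume (i) and (ii). By averaging, $\pi$ maps $A^W$ onto $B^\tW$, with kernel
$I^W$. By Theorem \ref{chevalley}, these are polynomial algebras in $\dim V$
and $\dim\tV$ variables. So $I^W$ is generated by $r$ homogeneous elements
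(Lemma \ref{kernel}), and these generate $I$ (Lemma \ref{average}). This proves
(iii) and the last assertion.
\end{proof}

The introduction of \cite{BBR} states the criterion with all the $\Tor$ groups
in place of $\Tor_1^A(A/I,k)=I/A_+I$. That form follows as well.

\begin{prop}
If $G$ is good, then $W$ acts trivially on $\Tor_i^A(A/I,k)$ for every $i$.
\end{prop}

\begin{proof}
The $r$ homogeneous invariants of Theorem \ref{main} generate an ideal of
height $r$ in a polynomial algebra. They therefore form a regular sequence, and
their Koszul complex $A\otimes\Lambda^\bullet k^r$ is a free resolution of
$A/I$ \cite[Theorem 2.1.2 and Corollary 1.6.14]{BH}. It is equivariant, with
$W$ acting on the factor $A$ alone. After tensoring over $A$ with $k=A/A_+$,
the action is trivial.
\end{proof}

\begin{rem}
The complete intersection property does not imply (ii), as noted in
\cite[Remarque 3.6]{BBR}. In the example of the introduction, take
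$\tW=\mu_2\times\mu_4$ and $\zeta=i$. The construction in Lemma \ref{lowest},
applied to $y_1=w$ and $y_2=v$, reduces $Y^2/XY$ to $Y/X$ and rewrites it as
$XY/X^2$. It produces the relation $uw-v^2$, which is not invariant.
\end{rem}

\begin{rem}
Lemma \ref{lowest} has a geometric reading. The variety $\tV/G$ is normal, so
it is smooth at a general point $z$ of the divisor $p(H)$. There $s$ fixes a
hyperplane of the tangent space. If the equations are invariant, $s$ also acts
trivially on the normal space in $V$, so it can move only one direction of $V$.
\end{rem}

\begin{rem}
If $G$ is good, Lemma \ref{lowest} shows that every reflection of $\tW$ maps to
a reflection of $W$ or to $1$. This is the first assertion of
\cite[Th\'eor\`eme 3.12 (ii)]{BBR}. It is obtained there after the criterion,
by comparing tangent spaces and applying Steinberg's theorem on stabilizers.
\end{rem}

\end{document}
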